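\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\cadre}[2]{\par\medskip\fbox{\begin{minipage}{0.9\textwidth}\textbf{#1}\par\rule[0.4em]{0.5\textwidth}{0.5pt}\par #2\end{minipage}}\par\medskip}

\title{Dynamic assignment: a short proof that there is an equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A continuum of users choose routes and departure times in a network, and the time spent on each arc depends on the traffic that they create. Meunier and Wagner have stated that this game has a Nash equilibrium under five assumptions on the arc travel times. Their proof builds the arc flows through a sequence of truncated systems, and then invokes a theorem of Khan on large games.

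We give a short proof that needs neither the truncated systems nor Khan's theorem. The travel times come from iterating one continuous map, and the iteration is stationary on every bounded time interval. The equilibrium comes from Kakutani's theorem, applied to the measures on the compact set of pairs formed by a utility function and one of its maximizers. Two of the five assumptions, strict fifoness and finiteness, turn out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamic equilibrium assignment}
Let $G=(V,A)$ be a finite directed graph, $R$ a nonempty set of directed paths, called \emph{routes}, and $I:=[0,H]$ an interval of departure times. Each user takes a decision in the compact metric space $K:=R\times I$. The value of a decision depends on the travel times, and these depend on the decisions of everybody. The \emph{dynamic equilibrium assignment} problem asks for a situation in which nobody wants to change.

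The problem goes back to Vickrey \cite{Vi69} and Friesz et al.\ \cite{FBS93}. There are existence results for particular arc dynamics (Zhu and Marcotte \cite{ZM00}, Cominetti, Correa and Larr\'e \cite{CCL15}) and for abstract operators acting on flow rates (Graf, Harks and Markl \cite{GHM24}). We work with the model of Meunier and Wagner \cite{MW08} (see also \cite{MW10}), where flows are arbitrary measures and utilities are only upper semicontinuous.

We write $\cM(E)$ for the set of finite Borel measures on a space $E$, and $\cC(\R)$ for the set of continuous maps $\R\to\R$. The topologies are specified in Section \ref{sec:tools}.

\subsubsection{Supply}
Each arc $a$ has an \emph{arc travel time function} $t_a:\cM(\R)\to\cC(\R)$. If the entrance times on $a$ are distributed according to $Y$, a user who enters at time $h$ stays on $a$ for $t_a(Y)(h)$ units of time. The decisions of the users form a measure $\bX\in\cM(K)$, also seen as a family $(X_r)_{r\in R}$ of measures on $I$. It induces a flow $Y_a\in\cM(\R)$ on each arc, in the way described in Subsection \ref{subsec:flow}. The \emph{route travel time} of $r=a_1\ldots a_n$ is then
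\begin{equation}\label{eq:tr}
t_r(\bX)(h):=h_{n+1}-h,\qquad\mbox{where }h_1:=h\mbox{ and }h_{i+1}:=h_i+t_{a_i}(Y_{a_i})(h_i).
\end{equation}
The family $\bt(\bX):=(t_r(\bX))_{r\in R}$ lies in the space $\cT:=\cC(\R)^R$ of \emph{route travel times patterns}.

\subsubsection{Demand}
Let $\cS$ be the space of \emph{utility functions}, that is, of upper semicontinuous maps $u:K\to\bar\R=[-\infty,+\infty]$. A \emph{user} is a continuous map $\hat u:\cT\to\cS$, which tells how the decisions are valued under each pattern. The space $\cU$ of all users carries the compact-open topology. The demand is a measure $U\in\cM(\cU)$, whose total mass is denoted by $N$.

\subsubsection{Equilibrium}
The marginals of a measure on a product are indicated by subscripts.

\cadre{Nash Equilibrium}{
A measure $D\in\cM(K\times\cU)$ is a \emph{Nash equilibrium} if $D_{\cU}=U$ and if, for $\bt^*:=\bt(D_K)$,
\begin{equation}\label{eq:nash}
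D\big\{(x,\hat u):\ \hat u(\bt^*)(x)\geq\hat u(\bt^*)(x')\mbox{ for all }x'\in K\big\}=N.
\end{equation}
}

\subsection{Main results}
We prove the following theorem. Its assumptions are listed in Subsection \ref{subsec:time}.

\begin{theorem}\label{thm}
Suppose that the functions $(t_a)_{a\in A}$ satisfy Assumptions \ref{ass:cont}, \ref{ass:speed} and \ref{ass:caus} (continuity, no infinite speed, causality). Then $\bt(\bX)$ is well defined for all $\bX\in\cM(K)$, and every demand $U\in\cM(\cU)$ has a Nash equilibrium.
\end{theorem}

It contains Theorem 1 of \cite{MW08}, which requires finiteness and strict fifoness as well. The proof has two steps.

The first step shows that $\bt(\bX)$ is well defined and continuous in $\bX$. In \cite{MW08}, the arc flows are built from systems truncated at the multiples of the minimal travel time. Fifoness serves to exchange truncation and propagation, and finiteness serves to stop the construction. Truncation also causes a difficulty for the continuity asserted in \cite[Lemma 2]{MW08}: restricting a measure to $]-\infty,s]$ is not weakly continuous, as Dirac masses at points decreasing to $s$ show. We take the travel times as unknowns, and we iterate a single continuous map. Existence, uniqueness and continuity then follow together from Lemma \ref{lem:step}.

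The second step replaces Khan's theorem \cite{Kh89}, whose proof rests on the theory of Radon measures on nonmetrizable spaces. We look for the joint distribution of the decisions and the \emph{utility functions}, instead of that of the decisions and the users. The optimal pairs then form one compact metric space, which does not depend on the traffic. All that remains of the equilibrium condition is an equality between two continuous functions of the unknown measure.

Several ingredients are borrowed. Advancing by steps of the minimal travel time is the usual way to load a network \cite{XWF99,MW08,CCL15}. Sending flow along prescribed travel times, and asking for consistency as a fixed point, is familiar in traffic assignment; see for instance \cite{Ch01,BGP05}. Applying Kakutani's theorem to joint distributions is the idea of Mas-Colell \cite{MC84}, and Khan \cite{Kh89} brought the hypotopology into this setting; other approaches to such games are due to Rath \cite{Ra96} and Balder \cite{Ba02}. The compactness in Lemma \ref{lem:gamma} is a classical feature of the hypotopology (see \cite{DSW83}), which we prove again. Our contribution is the short argument obtained from the two choices of unknowns above. It uses no result from these works.

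\subsection{Organization of the paper}
Section \ref{sec:tools} fixes the topologies and states the textbook results that we need. The two steps of the proof occupy Sections \ref{sec:model} and \ref{sec:exist}. Section \ref{sec:appl}, which is not part of the proof, gives some consequences.

\section{Main tools and notations}\label{sec:tools}

\subsection{Sets and topologies}
The facts recalled here can be found in \cite[Chapters 3 and 15]{AB06}. The spaces of this subsection are metrizable, so we may argue with sequences.

\subsubsection{Hypotopology}
We give $\bar\R$ the compact metric $|\arctan y-\arctan y'|$. A map $u:K\to\bar\R$ is upper semicontinuous when its \emph{hypograph} $\{(x,y)\in K\times\bar\R:y\leq u(x)\}$ is closed. Such a map attains its maximum. The distance between two elements of $\cS$ is the Hausdorff distance between their hypographs.

The nonempty closed subsets of a compact metric space form a compact space for the Hausdorff distance. If $C_k\to C$ in this space, then $C$ is the set of limits of the convergent sequences $(z_k)$ with $z_k\in C_k$.

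\subsubsection{Weak convergence of measures}
For a separable metric space $E$, we have $M_k\to M$ in $\cM(E)$ when $\int f\,dM_k\to\int f\,dM$ for all bounded continuous $f$. Let $\cM_N(E)$ be the set of measures of mass $N$. If $E$ is compact and nonempty, then $\cM_N(E)$ is a nonempty compact convex subset of a locally convex Hausdorff space, and its finitely supported elements are dense in it.

The image of a measure $M$ under a map $g$ is $g_\#M:=M(g^{-1}(\cdot))$. For $Y\in\cM(\R)$, we write $Y|_h:=Y(\,\cdot\,\cap\,]-\infty,h])$.

\subsubsection{Sets of continuous mappings}
We give $\cC(\R)$ the topology of uniform convergence on compact sets. Equivalently, $f_k\to f$ when $f_k(h_k)\to f(h)$ for every convergent sequence $h_k\to h$.

\begin{claim}\label{cl:cont}
The map $(f,g)\mapsto f\circ g$ from $\cC(\R)\times\cC(\R)$ to $\cC(\R)$ is continuous. So is the map $(g,X)\mapsto g_\#X$ from $\cC(\R)\times\cM(I)$ to $\cM(\R)$.
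\end{claim}

\begin{proof}
The first statement is immediate from the criterion just given. For the second, let $g_k\to g$ and $X_k\to X$, and let $f$ be bounded and continuous. Then $f\circ g_k\to f\circ g$ uniformly on $I$, and the masses $X_k(I)$ are bounded. Hence
$$\int f\circ g_k\,dX_k=\int f\circ g\,dX_k+o(1)\longrightarrow\int f\circ g\,dX.$$
\end{proof}

\subsection{Two classical theorems}
See \cite[Corollary 17.55]{AB06} for the first one and \cite[Section 10.2]{Du02} for the second one.

\begin{theorem}[Kakutani--Fan--Glicksberg]\label{thm:kak}
Let $Q$ be a nonempty compact convex subset of a locally convex Hausdorff space. If a correspondence $B$ from $Q$ to $Q$ has a closed graph and nonempty convex values, then $q\in B(q)$ for some $q\in Q$.
\end{theorem}

\begin{theorem}[Conditional distributions]\label{thm:dis}
Let $E$ and $E'$ be nonempty compact metric spaces and let $\pi\in\cM(E\times E')$. There are probability measures $p_u$ on $E$, depending measurably on $u\in E'$, such that $\pi(Z)=\int p_u\{x:(x,u)\in Z\}\,d\pi_{E'}(u)$ for all Borel sets $Z$.
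\end{theorem}

\section{Model}\label{sec:model}

\subsection{Arc travel time function}\label{subsec:time}
The following conditions are Assumptions 1, 2 and 5 of \cite{MW08}. Since $A$ is finite, we can use the same constant $t_{\min}$ for all arcs.

\cadre{Assumptions on arc travel time $t_a$}{
\begin{assumption}\label{ass:cont}\textup{[Continuity]}
The function $t_a(Y)\in\cC(\R)$ depends continuously on $Y\in\cM(\R)$.
\end{assumption}
\begin{assumption}\label{ass:speed}\textup{[No infinite speed]}
All the values $t_a(Y)(h)$ exceed a constant $t_{\min}>0$.
\end{assumption}
\begin{assumption}\label{ass:caus}\textup{[Causality]}
The equality $t_a(Y)(h)=t_a(Y|_h)(h)$ holds for every $Y$ and every $h$.
\end{assumption}
}

\subsection{Flowing model}\label{subsec:flow}
Under a flow $Y$, a user entering $a$ at time $h$ leaves it at time $H_a(Y)(h):=h+t_a(Y)(h)$, and enters the next arc at once. Here is the resulting definition from \cite{MW08}, written with image measures.

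\cadre{Outflow on a network}{
An \emph{outflow} of $\bX$ is a family $\bY=(Y_a^r)_{a\in A,r\in R}$ of elements of $\cM(\R)$, with totals $Y_a:=\sum_rY_a^r$, such that each route $r=a_1\ldots a_n$ satisfies $Y_a^r=0$ for $a\notin r$ and
\begin{equation}\label{eq:outflow}
Y^r_{a_1}=X_r,\qquad Y^r_{a_{i+1}}=H_{a_i}(Y_{a_i})_\#Y^r_{a_i}\quad(1\leq i<n).
\end{equation}
}

To solve this system, we first pretend that the travel times are known. A \emph{timetable} is a family $\tau=(\tau_a)_{a\in A}\in\cC(\R)^A$ with $\tau_a\geq t_{\min}$ for all $a$. According to $\tau$, a user who starts $r=a_1\ldots a_n$ at time $h$ enters $a_i$ at time $e^\tau_{r,i}(h)$, where
\begin{equation}\label{eq:e}
e^\tau_{r,1}:=\mathrm{id},\qquad e^\tau_{r,i+1}:=(\mathrm{id}+\tau_{a_i})\circ e^\tau_{r,i}\quad(1\leq i\leq n).
\end{equation}
If all the users follow $\tau$, they put a load on each arc, and these loads produce a new timetable:
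$$L_a(\bX,\tau):=\sum_{(r,i):\,a_i=a}(e^\tau_{r,i})_\#X_r,\qquad F_{\bX}(\tau):=\big(t_a(L_a(\bX,\tau))\big)_{a\in A}.$$
By Claim \ref{cl:cont} and Assumption \ref{ass:cont}, the maps $\tau\mapsto e^\tau_{r,i}$ and $(\bX,\tau)\mapsto F_{\bX}(\tau)$ are continuous.

\begin{claim}\label{cl:fix}
The map $\bY\mapsto(t_a(Y_a))_{a\in A}$ is a bijection from the outflows of $\bX$ to the fixed points of $F_{\bX}$.
\end{claim}

\begin{proof}
When $\tau_a=t_a(Y_a)$ for all $a$, we have $H_a(Y_a)=\mathrm{id}+\tau_a$, so that \eqref{eq:outflow} is equivalent to
\begin{equation}\label{eq:solved}
Y^r_{a_i}=(e^\tau_{r,i})_\#X_r\quad(1\leq i\leq n).
\end{equation}
An outflow is thus determined by its timetable $\tau$. It satisfies $Y_a=L_a(\bX,\tau)$, whence $\tau=F_{\bX}(\tau)$. Conversely, let $\tau$ be a fixed point, and define $\bY$ by \eqref{eq:solved} and by $Y^r_a:=0$ for $a\notin r$. Then $t_a(Y_a)=t_a(L_a(\bX,\tau))=\tau_a$, so $\bY$ is an outflow with timetable $\tau$.
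\end{proof}

\begin{lemma}\label{lem:step}
Let $s\geq0$. If two timetables $\tau$ and $\tau'$ agree on $[0,s[$, then $F_{\bX}(\tau)$ and $F_{\bX}(\tau')$ agree on $]-\infty,s+t_{\min}[$.
\end{lemma}

\begin{proof}
Suppose that $h\in I$ and $e^\tau_{r,i}(h)<s+t_{\min}$. Each arc takes at least $t_{\min}$, so the earlier entrance times $e^\tau_{r,j}(h)$, $j<i$, all lie in $[0,s[$. There $\tau$ and $\tau'$ agree, and \eqref{eq:e} gives $e^{\tau'}_{r,i}(h)=e^\tau_{r,i}(h)$. The same holds with $\tau$ and $\tau'$ exchanged. Hence $L_a(\bX,\tau)|_{h'}=L_a(\bX,\tau')|_{h'}$ for all $h'<s+t_{\min}$, and Assumption \ref{ass:caus} gives the result.
\end{proof}

The first step of the proof now follows.

\begin{proposition}\label{prop:load}
Every $\bX\in\cM(K)$ has exactly one outflow, and the map $\bX\mapsto\bt(\bX)$ is continuous from $\cM(K)$ to $\cT$.
\end{proposition}

\begin{proof}
The hypothesis of Lemma \ref{lem:step} is void for $s=0$. By induction on $k\geq1$, we get:
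\begin{equation}\label{eq:forget}
\mbox{the restriction of the iterate $F^k_{\bX}(\tau)$ to $]-\infty,kt_{\min}[$ does not depend on $\tau$.}
\end{equation}
In particular, $F_{\bX}$ has at most one fixed point. Let $\tau^0$ be the constant timetable $t_{\min}$. For $m\geq k$, statement \eqref{eq:forget} shows that $F^m_{\bX}(\tau^0)=F^k_{\bX}(F^{m-k}_{\bX}(\tau^0))$ agrees with $F^k_{\bX}(\tau^0)$ on $]-\infty,kt_{\min}[$. The iterates therefore converge to a timetable $\tau(\bX)$, which is a fixed point since $F_{\bX}$ is continuous. By Claim \ref{cl:fix}, there is exactly one outflow.

On a given compact interval, $\tau(\bX)$ equals $F^k_{\bX}(\tau^0)$ for some $k$ independent of $\bX$. This is a finite composition of continuous maps, so $\tau(\bX)$ is continuous in $\bX$. Finally, \eqref{eq:tr} reads $t_r(\bX)=e^{\tau(\bX)}_{r,n+1}-\mathrm{id}$.
\end{proof}

\section{Existence of an equilibrium}\label{sec:exist}

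Consider the set of optimal pairs
$$\Gamma:=\{(x,u)\in K\times\cS:\ u(x)\geq u(x')\mbox{ for all }x'\in K\}.$$
We regard measures on $\Gamma$ as measures on $K\times\cS$. Theorem \ref{thm} follows from Proposition \ref{prop:load} and from the next lemma, which is proved at the end of the section.

\begin{lemma}\label{lem:gamma}
The spaces $\Gamma$ and $\cS$ are compact, and the map $\pi\mapsto\pi_{\cS}$ from $\cM_N(\Gamma)$ to $\cM_N(\cS)$ is onto.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
For $\pi\in\cM_N(\Gamma)$, let $\mu(\pi)\in\cM_N(\cS)$ be the image of $U$ under the evaluation $\hat u\mapsto\hat u(\bt(\pi_K))$, which is continuous for the compact-open topology. In words, $\mu(\pi)$ is the distribution of the utility functions when the traffic is $\pi_K$. For every continuous $f:\cS\to\R$, we have
$$\int f\,d\mu(\pi)=\int f\big(\hat u(\bt(\pi_K))\big)\,dU(\hat u).$$
The integrand on the right is bounded by $\max|f|$, and it is continuous in $\pi$ by Proposition \ref{prop:load}. By dominated convergence, $\mu$ is continuous. The correspondence
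$$B(\pi):=\{\pi'\in\cM_N(\Gamma):\ \pi'_{\cS}=\mu(\pi)\}$$
has therefore a closed graph. Its values are convex, and they are nonempty by Lemma \ref{lem:gamma}. Theorem \ref{thm:kak} provides $\pi\in\cM_N(\Gamma)$ with $\pi_{\cS}=\mu(\pi)$.

Put $\bt^*:=\bt(\pi_K)$, and let $(p_u)_{u\in\cS}$ be the probability measures on $K$ that Theorem \ref{thm:dis} associates with $\pi$. We let each user $\hat u$ decide according to $p_{\hat u(\bt^*)}$, that is, we set
$$D(Z):=\int p_{\hat u(\bt^*)}\{x:(x,\hat u)\in Z\}\,dU(\hat u).$$
This defines a measure on the product $\sigma$-algebra of $K\times\cU$, which is the Borel $\sigma$-algebra because $K$ has a countable base. Clearly $D_{\cU}=U$. Since $\pi_{\cS}$ is the image of $U$ under $\hat u\mapsto\hat u(\bt^*)$, the image of $D$ under $(x,\hat u)\mapsto(x,\hat u(\bt^*))$ is $\pi$. Hence $D_K=\pi_K$ and $\bt^*=\bt(D_K)$. Moreover, the set in \eqref{eq:nash} is the preimage of $\Gamma$ under this map, so its measure is $\pi(\Gamma)=N$.
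\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Take a sequence $(x_k,u_k)$ in $\Gamma$. Along a subsequence, $x_k$ tends to some $x$, and the hypograph $C_k$ of $u_k$ tends to a closed set $C$, which contains $K\times\{-\infty\}$. Let $(x',y)\in C$, and write it as a limit of points $(x'_k,y_k)\in C_k$.

For $z\leq y$, we have $(x'_k,\min(y_k,z))\in C_k$, whence $(x',z)\in C$. So $C$ is the hypograph of the function $u(x'):=\max\{y:(x',y)\in C\}$, and $u_k\to u$ in $\cS$. As $x_k$ maximizes $u_k$, we also have $(x_k,y_k)\in C_k$, whence $(x,y)\in C$. For $y=u(x')$, this says that $u(x)\geq u(x')$. Thus $(x,u)\in\Gamma$, and $\Gamma$ is compact.

Every utility function has a maximizer, so the projection $\Gamma\to\cS$ is onto. Hence $\cS$ is compact, and the image of $\cM_N(\Gamma)$ under $\pi\mapsto\pi_{\cS}$ contains the finitely supported elements of $\cM_N(\cS)$. Being compact and dense, this image is all of $\cM_N(\cS)$.
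\end{proof}

The proof covers the other conventions found in \cite{MW08}. If Assumption \ref{ass:cont} is understood with uniform convergence on $\R$, it is only stronger. If the patterns are restricted to $I$ and given the supremum norm, then $\bX\mapsto\bt(\bX)$ is still continuous, and this section applies without change.

Note also that we have used only two properties of $\hat u(\bt)$: it is measurable in $\hat u$ and continuous in $\bt$. The users may thus be indexed by any finite measure space for which these two properties hold, the measure $D$ being defined on the product $\sigma$-algebra.

\section{Applications to the dynamic Wardrop assignment}\label{sec:appl}

\subsection{Predetermined departure times}
Let $R_{o,d}$ be the set of routes from $o$ to $d$. For each pair $od$ with $R_{o,d}\neq\emptyset$, we are given an integrable departure rate $q_{od}:I\to\R_+$. A \emph{Wardrop assignment} is a flow $\bX$ with densities $(x_r)_{r\in R}$ such that, for each such pair and almost every $h\in I$, we have $\sum_{r\in R_{o,d}}x_r(h)=q_{od}(h)$ and
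$$x_r(h)>0\ \Rightarrow\ t_r(\bX)(h)\leq t_{r'}(\bX)(h)\qquad\mbox{for all }r,r'\in R_{o,d}.$$
We recover \cite[Theorem 3]{MW08} under our three assumptions, with the same encoding of the users.

\begin{theorem}
Under Assumptions \ref{ass:cont}--\ref{ass:caus}, a Wardrop assignment exists.
\end{theorem}

\begin{proof}
Index the users by the pairs $(od,h^*)$, with the measure $q_{od}(h^*)\,dh^*$. Under a pattern $\bt$, the user $(od,h^*)$ values the decision $(r,h)$ at $-t_r(h)$ if $r\in R_{o,d}$ and $h=h^*$, and at $-\infty$ otherwise. The hypograph of this utility function is the union of $K\times\{-\infty\}$ and of the segments $\{(r,h^*)\}\times[-\infty,-t_r(h^*)]$, $r\in R_{o,d}$. It depends continuously on $(h^*,\bt)$, so there is an equilibrium $D$ by the last paragraph of Section \ref{sec:exist}. Put $\bX:=D_K$.

For $D$-almost every $(r,h,od,h^*)$, we have $h=h^*$, and $r$ is a fastest route of $R_{o,d}$ at time $h$. Hence $\sum_{r\in R_{o,d}}X_r$ has density $q_{od}$, and each $X_r$ has a density $x_r$. The times at which $r$ is not fastest form an $X_r$-null set, so $x_r$ vanishes almost everywhere on it.
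\end{proof}

\subsection{Further results}
Theorem \ref{thm} allows overtaking. Take for instance
$$t_a(Y)(h):=1+\int g(h-h')\,dY(h'),$$
where $g\geq0$ is bounded, uniformly continuous, and zero on $]-\infty,0]$. Assumptions \ref{ass:cont}--\ref{ass:caus} hold. Suppose that $g(h_1)>g(h_2)$ for some $h_1<h_2$, and let $Y:=m\delta_0+\delta_{h_2}$ with $m$ large. Then $H_a(Y)(h_1)>H_a(Y)(h_2)$ although $Y[h_1,h_2]\neq0$, which the strict fifoness of \cite{MW08} forbids.

The arcs may also interact. Suppose that $t_a$ is a continuous function of the whole family $(Y_b)_{b\in A}$, that it exceeds $t_{\min}$, and that its value at time $h$ depends only on $(Y_b|_h)_{b\in A}$. Then Sections \ref{sec:model} and \ref{sec:exist} remain valid with only a change of notation, and there is again an equilibrium.

\end{document}
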